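# A Koebe–Andre'ev–Thurston Theorem with Rational Branching for Circle Patterns in the 2-Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of circle packings in the 2-sphere with prescribed combinatorics and prescribed rational branching. These are the discrete analogues of rational functions with prescribed critical points. Under a condition on the lengths of cycles we count them, with signs, and we allow overlap angles up to $\pi/2$. When no two branch vertices are adjacent, the count is that of the classical problem, a Catalan number in the case of simple branching. The proof rests on a branched version of Koebe's uniformization of finitely connected domains.

## Introduction

Take a triangulation $K$ of the sphere $\mathbb S^2$ and try to place one round disk for each vertex, so that the disks of adjacent vertices are tangent. The Koebe–Andre'ev–Thurston theorem [11, 17] provides an essentially unique solution with non-overlapping disks. The tangency equations have other solutions, in which the neighbors of the disk at $v$ wind around it $\beta_v+1$ times. We call $\beta$ the *branching*, and $v$ a *branch vertex* if $\beta_v>0$. These branched packings are the rational functions of circle packing theory. Each determines a branched covering of the sphere of some degree $d$, so that
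$$\sum_v\beta_v=2d-2,\qquad \beta_v\le d-1. \tag{0.1}$$

This paper asks which branchings occur, and how often. Bowers, Bowers and Pratt [3] proposed studying circle configurations on the sphere through Möbius-invariant data alone. They proved a Cauchy rigidity theorem for convex configurations, since extended to tangencies in [2], and left existence open. Without convexity uniqueness can fail, as Ma and Schlenker showed [12]. We adopt the invariant viewpoint of [3] and study the configurations beyond the convex one.

Branched packings in the hyperbolic plane were classified by Bowers [4] and Dubejko [7]. On the sphere, Bowers and Stephenson [5] proved existence and uniqueness for *polynomial* branching, where one vertex has $\beta_v=d-1$. Deleting that vertex reduces the problem to the hyperbolic plane. No such reduction is available for other rational branchings (see [16, 1]), and to our knowledge no general existence theorem has been known for them.

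The classical problem suggests what to expect. Place the vertices on a circle, and let $\kappa(\beta)$ be the number of ways to join distinct vertices by non-crossing chords, repetitions allowed, with $\beta_v$ chords at $v$. Put $\kappa(\beta)=0$ if some entry is negative. For $\beta\ge0$, this number is positive exactly when (0.1) holds for an integer $d$. If every $\beta_v\le1$, it is the Catalan number $\frac1d\binom{2d-2}{d-1}$. Goldberg [10] and Scherbak [15] showed that $\kappa(\beta)$ counts rational functions with prescribed generic critical points.

A *cycle* is a simple closed edge path $\gamma$ in $K$. Sum $\beta$ over the vertices strictly on each of its two sides, and let $b(\gamma)$ be the smaller sum.

**Main Theorem.** *Let $\beta\ge0$ satisfy (0.1). Suppose that no two branch vertices are adjacent and that every cycle $\gamma$ has at least $2b(\gamma)+3$ edges. Then $K$ has a circle packing in $\mathbb S^2$ with branching $\beta$. Counted with signs and up to Möbius transformations, there are exactly $\kappa(\beta)$ such packings.*

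The signed count is a mapping degree, defined in Section 1.3. The bound $2b+3$ cannot be lowered, and it holds in all fine subdivisions when each branch vertex has valence at least $2\beta_v+3$. Uniqueness does fail. These three facts are proved in Section 6.

We prove a more general version that allows overlaps and adjacent branch vertices. Let $E$ be the edge set. For a function $t$ on $E$, write $\partial t(v)=\sum_{e\ni v}t_e$, and identify a set of edges with its indicator function.

**Main Theorem (General).** *Let $\beta$ be a non-negative integer function on the vertices, and let $\Theta:E\to[0,\pi/2]$ satisfy*
$$\sum_{e\in\gamma}(\pi-\Theta_e)>2\pi\,(b(\gamma)+1)\quad\text{for every cycle }\gamma. \tag{$\star$}$$
*Then the Möbius classes of circle patterns with overlap angles $\Theta$ and branching $\beta$ form a compact set, and their signed count is*
$$N(\beta)=\sum_{S\subset E}(-1)^{|S|}\,\kappa(\beta-\partial S).$$
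*If $N(\beta)\neq0$, such a pattern exists. For almost every $\Theta$ satisfying $(\star)$ there are at least $|N(\beta)|$ of them.*

We do not claim that $(\star)$ is necessary for existence in general, nor do we determine the unsigned count.

Koebe [11] obtained packings by letting the boundary circles of a circle domain come together. Our proof follows that plan. Section 3 establishes the following uniformization theorem, which needs no combinatorial hypothesis.

**Theorem.** *Let $G$ be a compact bordered Riemann surface of genus zero with $n\ge4$ boundary curves, and let $\beta\ge0$ satisfy (0.1). There is a locally injective holomorphic map $G\to\mathbb S^2$ that wraps the $v$-th boundary curve $\beta_v+1$ times around a round circle, for every $v$. The signed count of such maps is $\kappa(\beta)$.*

Section 4 closes the gaps between the circles. The difficulty is that parts of a branched configuration can separate into different scales. Separation produces a cycle of great circles, and the Gauss–Bonnet theorem shows that such a cycle violates $(\star)$. This mechanism appears first, in a simpler setting, in Section 2. The Main Theorem is proved in Section 5.

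## 1. Preliminaries

### 1.1. Disks and planes

A *disk* is a closed round disk $D\subset\mathbb S^2$. It has a spherical center and a radius $r\in(0,\pi)$, so the disks form an oriented 3-manifold. They correspond to unit spacelike vectors in $\mathbb R^{3,1}$, and the *inversive distance* of two disks is the negative of their Lorentz product. It equals $\cos\theta$ if the disks meet in a lens of angle $\theta$. It equals $\cosh\delta$ if they are disjoint and their complement is Möbius equivalent to $\{1<|z|<e^\delta\}$.

We use the ball model of $\mathbb H^3$. The circle $\partial D$ bounds a hyperbolic plane, which contains the origin exactly when $r=\pi/2$. An arc of $\partial D$ subtending the angle $\alpha$ at the center has total geodesic curvature
$$-\alpha\cos r \tag{1.1}$$
as part of the boundary of the exterior of $D$.

### 1.2. Patterns and their branching

Throughout, $K$ is an oriented simplicial triangulation of $\mathbb S^2$ with vertex set $V$, where $n=|V|\ge4$ and $|E|=3n-6$. A *configuration* is a family of disks $D_v$, $v\in V$, with boundary circles $C_v$ and radii $r_v$.

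Condition $(\star)$ implies that the angles $\Theta_e$ around each face have sum less than $\pi$. Draw a triangle with these angles in the Poincaré disk, with ideal vertices at the zero angles. Its sides lie on three circles, which bound three disks on the sides away from the triangle. We call these disks the *model triple* of the face. They leave two interstices, the triangle and its reflection in the unit circle.

**Definition.** A *$\Theta$-pattern* is a configuration in which the disks of each face are a Möbius image of its model triple. The *interstice* of the oriented face $uvw$ is the one whose positively oriented boundary meets $C_u,C_v,C_w$ in that order. A *packing* is a $0$-pattern, that is, a configuration in which adjacent disks are externally tangent.

The interstices of the two faces at an edge $uv$ have corners at the two points of $C_u\cap C_v$, which coincide if $\Theta_{uv}=0$. As we go around $v$ in $K$, the sides of the interstices on $C_v$ therefore alternate with the arcs $C_v\cap D_u$. Together they form a closed path running positively around $C_v$. Let $\alpha_{v,\Delta}$ and $\alpha_{v,e}$ be the angles that these arcs subtend at the center of $D_v$. The *branching* is defined by
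$$\sum_{\Delta\ni v}\alpha_{v,\Delta}+\sum_{e\ni v}\alpha_{v,e}=2\pi(\beta_v+1). \tag{1.2}$$
It is Möbius invariant, and it is locally constant as the pattern and $\Theta$ vary. For a packing, we may glue the interstices to $(\beta_v+1)$-fold branched covers of the disks $D_v$. This gives the branched covering mentioned in the introduction.

### 1.3. The signed count

Fix a face. Consider the configurations whose three vectors at that face span a subspace of signature $(2,1)$. The Möbius group acts on them freely and properly, and the quotient $\mathcal C$ is an oriented manifold of dimension $3n-6$. The inversive distances along the edges define a smooth map $I:\mathcal C\to\mathbb R^E$. We fix the orientation of $\mathbb R^E$, independently of $\beta$, in Section 3.1.

Let $Z(\Theta,\beta)\subset\mathcal C$ be the set of $\Theta$-patterns with branching $\beta$. A triple with the inversive distances of a model triple is a Möbius image either of that triple or of its three complementary disks. Hence $Z(\Theta,\beta)$ is open and closed in $I^{-1}(\cos\Theta)$.

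When $Z(\Theta,\beta)$ is compact, its *signed count* is the Brouwer degree of $I$ over $\cos\Theta$ on a small neighborhood of it. If all its patterns are infinitesimally rigid, this is the sum of the signs of $\det dI$.

### 1.4. Rational functions and Schwarzian derivatives

**Theorem 1.1** (Goldberg [10], Scherbak [15]). *For generic distinct points $z_v$, there are exactly $\kappa(\beta)$ rational functions with local degree $\beta_v+1$ at each $z_v$ and no other critical points, up to postcomposition with Möbius transformations.*

A locally injective meromorphic function $f$ with Schwarzian derivative $Q$ is locally a ratio of two solutions of
$$Y''+\tfrac12QY=0. \tag{1.3}$$
Consequently, a sequence of such functions with locally bounded Schwarzians, normalized by a fixed nondegenerate 2-jet at one point, subconverges to a locally injective function. The next lemma is classical in spirit [14]. We prove it by Zalcman's rescaling method [18].

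**Lemma 1.2.** *For each $p$, the Schwarzians at $0$ of the locally injective, at most $p$-to-one meromorphic functions on the unit disk are uniformly bounded.*

*Proof.* Suppose $|Q_k(0)|\to\infty$. Let $z_k$ maximize $(\frac12-|z|)^2|Q_k(z)|$ on $|z|\le\frac12$, and rescale about $z_k$ by the factor $|Q_k(z_k)|^{-1/2}$. The new Schwarzians have modulus $1$ at the origin and at most $4$ on disks that exhaust $\mathbb C$. A normalized limit is locally injective and at most $p$-to-one on $\mathbb C$, so it is rational by Picard's theorem. A rational function of degree at least two has two distinct critical points. The limit is therefore Möbius and has zero Schwarzian, a contradiction. ∎

We also use the following consequence of the Laurent expansion. Let $h$ be holomorphic and bounded by $M$ on $0\le x=\operatorname{Re}z\le L$, with period $i\tau$ and mean value $c$ over a period. Then
$$|h-c|\le C_\tau M\big(e^{-2\pi x/\tau}+e^{-2\pi(L-x)/\tau}\big). \tag{1.4}$$

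## 2. Cycles of Great Circles

We first show that a degenerating sequence contains a cycle of great circles in the limit.

**Lemma 2.1.** *Consider a sequence of configurations. Suppose that each face $\Delta$ is assigned a point $o_\Delta\in\mathbb H^3$ at uniformly bounded distance from the planes of its three circles, and that the mutual distances of these points are unbounded. After passing to a subsequence and applying Möbius transformations, the following hold.*

1. *Each $o_\Delta$ tends to the north or the south pole.*
2. *There is a cycle $\gamma$, each edge of which lies between a north face and a south face.*
3. *We have $r_v\to\pi/2$ for every $v\in\gamma$.*

*Proof.* Take two of the points whose distance tends to infinity, and project all the points to the geodesic through them. Between these two, the projections leave a gap whose length tends to infinity. Move the midpoint of the gap to the origin and the geodesic to the vertical axis. Then (1) holds along a subsequence, and both poles occur.

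The edges between north and south faces form a nonempty graph with even valences, which contains a cycle. If $v$ is on this cycle, the plane of $C_v$ contains points tending to both poles. By convexity its distance from the origin tends to zero. ∎

The next proof is a spherical form of Thurston's angle count [17]. The usefulness of total geodesic curvature for spherical patterns was observed by Nie [13].

**Proposition 2.2.** *If $(\star)$ holds, the set of pairs $(s,P)$ with $s\in[0,1]$ and $P\in Z(s\Theta,\beta)$ is compact. In particular, $Z(\Theta,\beta)$ and $Z(0,\beta)$ have the same signed count.*

*Proof.* Take a sequence of such pairs with $s$ convergent, and put $\theta=s\Theta$. Choose the model triples continuously in $s$. Let $o_\Delta$ be the image of the origin under the Möbius transformation carrying the model triple of $\Delta$ to its three disks. If the mutual distances of these points are bounded, then after normalization all these transformations are bounded, and a subsequence of the patterns converges.

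Otherwise apply Lemma 2.1, and assume that all radii converge. Let $\gamma$ be a shortest cycle on whose vertices $r_v\to\pi/2$. It has no chords. Let $W$ be a side of $\gamma$ whose set $W^\circ$ of interior vertices has total branching $b(\gamma)$.

By Gauss–Bonnet and (1.1), the interstice of each face satisfies
$$\sum_{v\in\Delta}\alpha_{v,\Delta}\cos r_v=\pi-\sum_{e\subset\Delta}\theta_e+\text{area}.$$
Since $\cos r_v\to0$ on $\gamma$, each face of $W$ has
$$\sum_{v\in\Delta\cap W^\circ}\alpha_{v,\Delta}\ge\pi-\sum_{e\subset\Delta}\theta_e-o(1). \tag{2.1}$$

We claim that each edge $e=uv$ interior to $W$ has
$$\sum_{x\in e\cap W^\circ}\alpha_{x,e}\ge2\theta_e-o(1). \tag{2.2}$$
This is trivial if $\theta_e\to0$. Otherwise, the two centers and a point of $C_u\cap C_v$ span a spherical triangle with angles $\alpha_{u,e}/2$, $\alpha_{v,e}/2$ and $\pi-\theta_e$. Its angle sum exceeds $\pi$, which proves (2.2) when $u,v\in W^\circ$. As $\gamma$ has no chords, the only other case is $u\in\gamma$ and $v\in W^\circ$. The cotangent formula in this triangle gives
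$$\cot(\alpha_{v,e}/2)\sin\theta_e=\cot r_u\sin r_v+\cos r_v\cos\theta_e\le\cos\theta_e+o(1),$$
where we used $\theta_e\le\pi/2$. This proves (2.2).

The region $W$ has $2|W^\circ|+|\gamma|-2$ faces. Summing (2.1) and (2.2) and using (1.2), we get
$$2\pi\big(b(\gamma)+|W^\circ|\big)\ge\pi\big(2|W^\circ|+|\gamma|-2\big)-\sum_{e\in\gamma}\theta_e-o(1).$$
This contradicts $(\star)$. The last assertion of the proposition is the homotopy invariance of the degree. ∎

## 3. Koebe Uniformization with Branching

### 3.1. Circular maps

Remove a small open disk about each vertex of $K$. The remains of the edges are arcs that cut the resulting surface into hexagons. Let $\mathcal T$ be the Teichmüller space of this surface, where isotopies may rotate the boundary curves.

A point $G\in\mathcal T$ carries a hyperbolic metric with geodesic boundary. The lengths $a_e$ of the geodesic arcs orthogonal to the boundary identify $\mathcal T$ with $(0,\infty)^E$, because a right-angled hexagon is determined by three alternate sides.

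By Koebe's uniformization theorem for finitely connected domains, forgetting the marking makes $\mathcal T$ a covering space of the set of configurations of pairwise disjoint disks in $\mathcal C$. This orients $\mathcal T$. We orient $\mathbb R^E$ so that $a$ preserves orientation.

**Definition.** A *circular map of type $\beta$* on $G$ is a holomorphic map $f:G\to\mathbb S^2$, locally injective up to the boundary, that wraps each boundary curve $\partial_v$ exactly $\beta_v+1$ times around a round circle. The disk $D_v$ of $f$ is the disk bounded by that circle on the side locally opposite to the image of $G$.

Attach to each $\partial_v$ the $(\beta_v+1)$-fold cover of $D_v$ branched over its center. The result is a rational function, the *completion* of $f$, whose degree $d$ satisfies (0.1). So $f$ is at most $d$-to-one. After Schwarz reflection in a boundary curve it is at most $2d$-to-one. Thus Lemma 1.2 applies near every point of $G$, including the boundary.

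Give the pairs $(G,f)$ the topology of convergence of surfaces and maps. Since $f$ extends slightly beyond $\partial G$, a perturbation of the disks is realized by moving $\partial G$, and every nearby pair arises uniquely in this way. The disks are therefore local coordinates. The Möbius group acts freely and properly by postcomposition. The quotient $\mathcal X_\beta$ is a manifold of dimension $3n-6$, oriented by the disks just as $\mathcal C$ is. Let $\Phi:\mathcal X_\beta\to\mathcal T$ be the projection.

### 3.2. The degree

The following is the precise form of the uniformization theorem of the introduction.

**Theorem 3.1.** *The map $\Phi$ is proper and has degree $\kappa(\beta)$.*

*Proof.* **Properness.** Let $G_k\to G$ carry circular maps $f_k$, normalized at a base point. By reflection and Lemma 1.2, a subsequence converges on a neighborhood of $G$ to a locally injective map. The limit takes each boundary curve into a circle, with the same winding number. So $\Phi$ is proper. Since $\mathcal T$ is connected, we may compute the degree over any point, and we use a domain with very small holes. The computation is local in $\mathcal T$, so markings play no role.

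**Coordinates.** Fix three vertices and three distinct points of the sphere. Call a family of points or small disks *anchored* if its points, or its centers, at these three vertices are the three fixed points. A family of small disks that is nearly anchored is anchored by a unique Möbius transformation near the identity. The radii and the remaining centers are then local coordinates modulo the Möbius group. We use them on both sides of $\Phi$.

Let $g$ be a rational function with local degree $\beta_v+1$ at distinct points $z_v$ and no other critical points. By Hurwitz's classical theory, its deformations are holomorphically parametrized by the values $w_v=g(z_v)$, up to Möbius changes of the source. Write them as $g_w$, with marked points $z(w)$.

By Theorem 1.1 and Sard's theorem, we can choose an anchored $z^0$ with the following properties. It belongs to exactly $\kappa=\kappa(\beta)$ classes of functions, represented by $g_1,\dots,g_\kappa$. The values $w^j=g_j(z^0)$ can be anchored. Near each $w^j$, the map $w\mapsto z(w)$ of anchored families is a local biholomorphism. Let $G_r$ be the complement of the open disks of radius $r$ about the points $z^0_v$.

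**All solutions lie near the $g_j$.** Let $f_r$ be circular maps on $G_r$, normalized at a base point, with $r\to0$. By Lemma 1.2, a subsequence converges away from the points $z_v^0$ to a locally injective function $g$. This function is at most $d$-to-one, and hence rational. Let $m$ be its local degree at $z^0_v$.

Use the logarithm of a stereographic coordinate centered at $z_v^0$. Reflection extends $f_r$ to a cylinder whose length tends to infinity and whose middle circle is $\partial_v$. The Schwarzian of $f_r$ is bounded there. Near the outer end it converges to that of $g$, whose mean value is $-m^2/2$. By (1.4), it converges to $-m^2/2$ uniformly on $\partial_v$.

In terms of the angular parameter on $\partial_v$, the Schwarzian therefore tends to $m^2/2$. By Sturm comparison in (1.3), $f_r$ passes through a given point of its image circle at intervals $2\pi/m+o(1)$. It does so $\beta_v+1$ times in each period, so $m=\beta_v+1$. After renormalizing, $g=g_j$ for some $j$.

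The completion of $f_r$ restricts to $f_r\circ\phi_r^{-1}$ for a univalent map $\phi_r$ of $G_r$. Normalized at the base point, $\phi_r$ tends to the identity, because a univalent map of the punctured sphere is Möbius. So the completions converge to $g_j$ away from the punctures. They have the same degree as $g_j$, so they converge uniformly. In particular, the disks of $f_r$ shrink to the points $w^j_v$.

Anchoring these disks changes $f_r$ by Möbius transformations that tend to the identity. Thus, for small $r$, every solution is equivalent to the restriction of some $g_w$ to a domain $G(w,\rho)$ of the following kind. The family $w$ is near some $w^j$, the radii $\rho_v$ are small, and $G(w,\rho)$ is obtained by removing, for each $v$, the component containing $z_v(w)$ of the preimage of the open disk with center $w_v$ and radius $\rho_v$.

**The local degrees.** The holes of $G(w,\rho)$ have inner and outer radii comparable to $\rho_v^{1/(\beta_v+1)}$. As $\rho\to0$, the anchored conformal map of $G(w,\rho)$ onto a circle domain tends to the identity away from the holes, for the same reason as $\phi_r$. Compare the moduli of annuli around the holes. We find that the circle domain has centers $z_v(w)+o(1)$ and logarithmic radii $(\beta_v+1)^{-1}\log\rho_v+O(1)$.

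Consider the straight-line homotopy, in these coordinates, from $\Phi$ to
$$(w,\log\rho)\longmapsto\Big(z(w),\ \frac{\log\rho_v}{\beta_v+1}\Big).$$
For small $r$, the preimages of $G_r$ under this homotopy stay in a compact part of the chart. The displayed map is an orientation-preserving diffeomorphism onto its image. Each of the $\kappa$ charts therefore contributes $+1$. ∎

## 4. Opening and Closing the Gaps

### 4.1. Opening a packing

Let $P$ be a packing with branching $\beta'$, and let $t:E\to\mathbb Z_{\ge0}$. Let $c$ be a configuration near $P$ whose adjacent disks are disjoint, with inversive distances $\cosh\delta_e$. We construct a circular map $\sigma_t(c)$ of type $\beta'+\partial t$ whose disks are those of $c$.

Truncate each cusp of each interstice of $P$ by a short circular arc orthogonal to its two sides. The truncated interstices perturb to right-angled circular hexagons for $c$.

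For an edge $e=uv$, make $C_u$ and $C_v$ concentric. The two truncating arcs at $e$ become radial segments of an annulus of logarithmic width $\delta_e$. The sector between them that contains the narrow gap has angle $2\pi+O(\delta_e)$. Join the two hexagons by this sector, lengthened by $t_e$ full turns in the universal cover of the annulus. The resulting immersed marked surface is $\sigma_t(c)$. It does not depend on the truncations.

If $Z(0,\beta')$ is compact and $U$ is a small neighborhood of it, then $\sigma_t$ is defined on
$$U^+=\{c\in U: I_e(c)>1\text{ for all }e\}.$$
It is an orientation-preserving open embedding, since the disks are local coordinates on both sides.

The double of the strip at $e$ is an annulus of modulus $\pi(1+t_e)/\delta_e+O(1)$. An annulus of modulus $M$ has a core geodesic of length at most $\pi/M$. The doubled arc has length $2a_e$, so as $c$ approaches a packing,
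$$a_e(\sigma_t(c))\le(1+o(1))\,\frac{\delta_e}{2(1+t_e)}. \tag{4.1}$$

### 4.2. Closing a circular map

Conversely, every circular map with sufficiently small gaps arises in this way.

**Proposition 4.1.** *Suppose $|\gamma|\ge2b(\gamma)+3$ for every cycle $\gamma$. Let $(G_k,f_k)\in\mathcal X_\beta$ be a sequence with $a_e\to0$ for all $e$. After passing to a subsequence, there is $t:E\to\mathbb Z_{\ge0}$ with the following properties. The disks $c_k$ of $f_k$ converge in $\mathcal C$ to a packing with branching $\beta-\partial t$. For large $k$ we have $(G_k,f_k)=\sigma_t(c_k)$. Finally,*
$$a_e/\delta_e\to1/(2(1+t_e)). \tag{4.2}$$

*Proof.* We pass to subsequences without comment.

**Step 1: A family of points in $\mathbb H^3$.** We use the standard description of short geodesics [6]. The two equidistant arcs of length $1/2$ about the geodesic arc of $e$ bound a *neck*. Conformally, the neck is a rectangle $[0,L]\times[0,1]$ with coordinate $z=x+iy$, where $L=\pi/a_e+O(1)$. Its horizontal sides lie on $\partial G_k$, and we call its vertical segments *cross-cuts*.

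The necks are disjoint. Their complement consists of one *core* for each face. Each core, together with the adjoining parts of the necks, converges to an ideal triangle. In the limit, $z$ is a Möbius coordinate in which a cusp is a half-strip.

Give $G_k$ a conformal metric that equals $|dz|^2$ on the necks, converges smoothly on the cores, and extends smoothly by reflection. These metrics have uniformly bounded geometry.

Each $o\in\mathbb H^3$ determines a round visual metric on $\mathbb S^2$, with density $(1-|o|^2)/|\xi-o|^2$ at $\xi$. Following Epstein [8], let $o(z)$ be the unique point whose visual metric, pulled back by $f_k$, agrees to first order at $z$ with the metric of $G_k$.

If we normalize so that $o(z)=0$, Lemma 1.2 shows that $f_k$ lies in a compact family of locally injective maps on any ball of bounded radius about $z$. Hence $z\mapsto o(z)$ is uniformly Lipschitz. By reflection symmetry, $o(z)$ lies in the plane of $C_v$ when $z\in\partial_v$. Let $o_\Delta$ be the value of $o$ at a base point of the core of $\Delta$. These points lie at bounded distance from the planes of their faces.

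In any normalization, write the pulled-back spherical metric on a neck as $e^{2\varphi}|dz|^2$, and put $\psi(x)=\int_0^1\varphi(x+iy)\,dy$. Then
$$\psi(x)=-\operatorname{dist}(0,o(x))+O(1). \tag{4.3}$$
To see this, move $o(x)$ to the origin, and let $o$ be the image of the old origin. On the cross-cut at $x$,
$$\varphi=\log(1-|o|^2)-2\log|f_k-o|+O(1).$$
The image of the cross-cut has speed bounded above and below, and bounded curvature. So $\log|f_k-o|$ has bounded integral, uniformly in $o$, and (4.3) follows.

**Step 2: The points $o_\Delta$ stay at bounded mutual distance.** Suppose not, and apply Lemma 2.1. Let $W$ be a side of $\gamma$ with interior branching $b(\gamma)$. Orient the necks of the edges of $\gamma$ away from $W$.

We claim that each of these necks has a cross-cut with $\psi'\ge-o(1)$. Otherwise $\psi'\le-\varepsilon$ along a whole neck, for some fixed $\varepsilon>0$. By (4.3),
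$$\operatorname{dist}(0,o(x))\ge\operatorname{dist}(0,o(x))\big|_{x=0}+\varepsilon x-C.$$
The path $o(x)$ has bounded hyperbolic speed, so its Euclidean speed is at most $Ce^{-\operatorname{dist}(0,o(x))}$. Its initial point tends to the sphere, so its Euclidean length tends to zero. But its two ends tend to opposite poles. This proves the claim.

Cut $G_k$ along these cross-cuts, and let $R$ be the piece corresponding to $W$. It has Euler characteristic $1-|W^\circ|$ and $2|\gamma|$ right-angled corners. In the pulled-back spherical metric, the total geodesic curvature of $\partial R$ has three kinds of terms.

- A cross-cut contributes $\psi'\ge-o(1)$.
- An arc of $\partial_v$ with $v\in\gamma$ contributes $o(1)$, by (1.1), since $r_v\to\pi/2$.
- A curve $\partial_v$ with $v\in W^\circ$ contributes $-2\pi(\beta_v+1)\cos r_v\ge-2\pi(\beta_v+1)$.

Dropping the area term in the Gauss–Bonnet formula gives
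$$\pi|\gamma|-2\pi\big(b(\gamma)+|W^\circ|\big)-o(1)\le2\pi\big(1-|W^\circ|\big).$$
So $|\gamma|\le2b(\gamma)+2$, contrary to hypothesis.

**Step 3: The limit is a packing.** Normalize so that all the $o_\Delta$ are bounded. On each ideal triangle, $f_k$ converges to a locally injective map $f_\Delta$ that takes the sides into circles. In particular, all the disks converge to nondegenerate disks.

On a neck, the Schwarzian $Q_k$ of $f_k$ is bounded and real on the horizontal sides. By reflection it has period $2i$. Its mean is real, and we may assume that it converges to a number $q$. By (1.4), $Q_k$ is close to $q$ except within a bounded distance of the ends. Consider (1.3) along $y=0$.

If $q>0$, Sturm comparison shows that $f_k$ winds around its image circle an unbounded number of times, which is impossible. If $q<0$, some solution grows exponentially along the neck, so the transfer matrix from $x=0$ to $x=L$ is unbounded. This too is impossible, because that matrix is determined by the 2-jets of $f_k$ at the two ends, which converge to nondegenerate limits. Hence $q=0$.

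By (1.4), the Schwarzian of $f_\Delta$ is $O(e^{-\pi x})$ in each cusp. Relative to the standard coordinate on the ideal triangle, it therefore extends to a quadratic differential on the double with at most simple poles at the three punctures. Every such differential on the sphere vanishes. So $f_\Delta$ is a Möbius map of the ideal triangle. The limit disks thus form a packing $P$, and $f_\Delta$ maps onto the interstice of $\Delta$.

**Step 4: The necks.** Fix an edge $e=uv$ between faces $\Delta$ and $\Delta'$. In the coordinates $z$ and $z-L$, both $f_\Delta$ and $f_{\Delta'}$ extend to Möbius maps of the strip $0<y<1$ onto the crescent between the limit circles, with the same correspondence of sides. So they differ by a real translation.

Let $X_k$ generate the one-parameter Möbius group preserving the circles $C_u$ and $C_v$ of $f_k$. Scale it to converge to the parabolic field that corresponds to $\partial_z$ under both limit maps. Its pullback to the neck is $\xi_k\partial_z$, where $\xi_k$ is holomorphic and real on the horizontal sides. So $\xi_k$ has period $2i$. It tends to $1$ at both ends, and hence uniformly on the neck by the maximum principle.

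Therefore $\zeta=\int_0^z dz/\xi_k$ is univalent on the neck and takes the horizontal sides into horizontal lines. In this coordinate,
$$f_k=\exp(\zeta X_k)\,f_k(0).$$
Put $\ell=\zeta(L)$, so that $\ell/L\to1$. Since $f_k$ converges near both ends, the transformations $\exp(\ell X_k)$ are bounded.

Conjugate $C_u$ to the real line. Then $X_k$ is a real trace-free matrix converging to a nonzero nilpotent one. With $\omega^2=\det X_k\to0$,
$$\exp(\ell X_k)=\cos(\omega\ell)+\frac{\sin(\omega\ell)}{\omega}\,X_k .$$
If $\omega^2\le0$, the coefficient of $X_k$ is at least $\ell$, which tends to infinity. So we may take $\omega>0$, and then $\omega\ell=\pi j+O(\omega)$ for an integer $j$. Here $j\ge1$ because $\ell\to\infty$, and $j$ is bounded because the winding number of $\partial_u$ is. We may assume that $j$ is constant.

Thus the flow is elliptic, and $D_u$ and $D_v$ are disjoint. When their circles are made concentric, the neck covers the annulus between them through the angle $2\pi j+O(\omega)$. The logarithmic width of the annulus is $\delta_e=2\omega(1+o(1))$.

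Put $t_e=j-1$. On the cores, $f_k$ is close to the embedding of the truncated interstices of $P$. So $(G_k,f_k)=\sigma_t(c_k)$, and $P$ has branching $\beta-\partial t$. Finally, $\delta_eL\to2\pi j$, which gives (4.2). ∎

**Corollary 4.2.** *If $\beta=\beta'+\partial t$ satisfies the hypothesis of Proposition 4.1, then (4.2) holds for $\sigma_t(c)$ as $c$ tends to a packing with branching $\beta'$.*

*Proof.* By (4.1), all the $a_e$ tend to zero, so Proposition 4.1 applies to any such sequence. It yields a function $t'$ satisfying (4.2), with $\partial t'=\partial t$. Comparison with (4.1) gives $t'\ge t$. Hence $t'=t$. ∎

## 5. The Proof of the Main Theorem

By Proposition 2.2, it suffices to compute the signed count when $\Theta=0$. Condition $(\star)$ then says that $|\gamma|\ge2b(\gamma)+3$, and every $\beta'$ with $0\le\beta'\le\beta$ inherits it. So each $Z(0,\beta')$ is compact. Write $N(\beta')$ for its signed count, and put $N(\beta')=0$ if $\beta'$ has a negative entry.

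For each $t\ge0$ with $\partial t\le\beta$, choose a small relatively compact neighborhood $U_t$ of $Z(0,\beta-\partial t)$ whose closure contains no other point of $I^{-1}(1,\dots,1)$. By Corollary 4.2, we may assume that on $U_t^+$ each ratio $a_e(\sigma_t(c))/\delta_e$ is as close as we like to $1/(2(1+t_e))$. In particular, the open sets $\sigma_t(U_t^+)\subset\mathcal X_\beta$ are pairwise disjoint.

Let $G_\varepsilon\in\mathcal T$ have all $a_e=\varepsilon$. For small $\varepsilon$, Proposition 4.1 shows that these open sets cover $\Phi^{-1}(G_\varepsilon)$.

On $U_t^+$, the two maps
$$c\mapsto\big(\log a_e(\sigma_t(c))\big)_e\qquad\text{and}\qquad c\mapsto(\log\delta_e)_e$$
differ by a bounded amount. Under the straight-line homotopy between them, every preimage of $(\log\varepsilon,\dots,\log\varepsilon)$ has all $\delta_e$ comparable to $\varepsilon$. For small $\varepsilon$, such points lie in a compact subset of $U_t^+$, because the boundary of $U_t$ misses $I^{-1}(1,\dots,1)$.

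The degree of $\Phi$ on $\sigma_t(U_t^+)$ over $G_\varepsilon$ therefore equals the degree of $I$ on $U_t$ over $(\cosh\varepsilon,\dots,\cosh\varepsilon)$. For small $\varepsilon$, this is $N(\beta-\partial t)$. Theorem 3.1 now gives
$$\kappa(\beta)=\sum_{t:E\to\mathbb Z_{\ge0}}N(\beta-\partial t).$$
The same identity holds for every smaller $\beta$. Inverting it one edge at a time, we obtain
$$N(\beta)=\sum_{S\subset E}(-1)^{|S|}\kappa(\beta-\partial S).$$

A nonzero degree forces $Z(\Theta,\beta)$ to be nonempty. By Sard's theorem, $\cos\Theta$ is a regular value of $I$ for almost every $\Theta$. For such $\Theta$ each pattern contributes $\pm1$, so there are at least $|N(\beta)|$ patterns. This proves the general version.

If no two branch vertices are adjacent, then $\beta-\partial S$ has a negative entry whenever $S\ne\emptyset$. So $N(\beta)=\kappa(\beta)$, which is positive under (0.1). This proves the Main Theorem. ∎

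## 6. Discrete Rational Functions

Let $K_m$ be obtained from a triangulation $K$ by cutting each face into $m^2$ triangles in the standard way. Extend $\beta$ by zero on the new vertices.

**Corollary 6.1.** *Suppose $\beta$ satisfies (0.1) and each branch vertex $v$ of $K$ has valence at least $2\beta_v+3$. For all large $m$, the triangulation $K_m$ has a packing with branching $\beta$, and the signed count is $\kappa(\beta)$.*

*Proof.* Since $b(\gamma)\le d-1$, only cycles with at most $2d$ edges need checking. For large $m$, such a cycle lies in the open star of a vertex $v$ of $K$. If it does not enclose $v$, then $b(\gamma)=0$. If it does, then $b(\gamma)\le\beta_v$, and it crosses every edge of $K$ at $v$, so it has at least $2\beta_v+3$ edges when $\beta_v>0$. For $m\ge2$, no two branch vertices are adjacent. ∎

**The cycle bound is sharp.** Let $K$ be the bipyramid over a $k$-gon, with $\beta=d-1\ge1$ at both apexes and $\beta=0$ elsewhere. The cycle condition says exactly that $k\ge2d+1$.

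This is also necessary. The branched disk attached at one apex already covers its interior $d$ times, so all other disks and interstices avoid that interior. Put $\infty$ there. The $k$ Euclidean triangles of centers at the other apex have angles less than $\pi$ with sum $2\pi d$, so $k>2d$.

**The signs are needed.** The tetrahedron has two packings, the Descartes configuration and its mirror image. The first has $\beta=0$ and $N=1$. In the second, each face takes the opposite interstice, so $\beta=(1,1,1,1)$. The formula gives $N=2-6+3=-1$.

**Corollary 6.2.** *A packing of the sphere is not in general determined by its triangulation and branching.*

*Proof.* Subdivide the octahedron so that the midpoints of its four equatorial edges are vertices, and put $\beta=1$ at these four points. Then $d=3$. By Corollary 6.1, a sufficiently fine subdivision has a packing $P$ with this branching.

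Let $\rho$ be the quarter-turn about the polar axis. If $P$ were unique, then $P\circ\rho=M(P)$ for a Möbius transformation $M$. Construct the branched covering $F$ of $P$ equivariantly, so that $F\circ\rho=M\circ F$. Its source is permuted in free orbits of size four, apart from one fixed point in each polar disk. The covering is unbranched at those two points, so $M$ is elliptic of order four.

The fiber of $F$ over a fixed point of $M$ is invariant under $\rho$. Counting it with multiplicity gives $d\equiv0$, $1$ or $2\pmod4$. This contradicts $d=3$. ∎

We close by returning to the realization problem of [3]. A nonzero degree persists under small changes of the target value. Hence, in the setting of the Main Theorem, every labeling of the edges by inversive distances sufficiently close to $1$ has a circle realization, whether the labels prescribe overlapping, tangent or separated circles. Almost every such labeling has at least $\kappa(\beta)$ inequivalent realizations.
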